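\documentclass[aps,pra,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\title{Exact energy conservation and thermalization in the non-Markovian kinetics of an inhomogeneous Bose gas at any order in the interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Starting from the maximum-entropy statistical operator, we construct for every $n\ge2$ a closed non-Markovian kinetic theory of a Bose gas in finitely many trap modes, with finite damping of the correlations. At any interaction and damping strength, the theory conserves particle number and total energy exactly, obeys an $H$-theorem, and keeps the single-particle density matrix positive. If the interaction has no continuous single-particle symmetry other than the global phase, we prove that every solution converges to a correlated thermal state. At weak coupling this state agrees with the exact Gibbs state through order $n$, whatever the damping. Without damping, the evolution agrees with the Schr\"odinger dynamics through the same order on bounded time intervals. The case $n=2$ is an explicit completion of the damped second Born equation and needs no $T$-matrix. We apply the theory to a gas in a spherical box and show that the linear response of a stable equilibrium has exactly two undamped modes.
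\end{abstract}

\maketitle

\section{Introduction}

A trapped Bose gas above the condensation temperature is brought to equilibrium by binary collisions. When these are instantaneous, the process is described by the quantum-Boltzmann equation. That equation conserves energy, keeps occupations positive, increases an entropy, and has thermal stationary states. In a trap with discrete levels, however, exactly resonant collisions are rare. The finite duration of a collision must then be retained, which puts all four properties at risk.

Bhongale, Walser, and Holland \cite{bwh} extended the kinetic theory of Ref.~\cite{walser} by a memory integral with a finite damping rate $\eta$. Their equation conserves energy to second order in the interaction. They estimate the total energy drift during equilibration to be of order $\eta$, and find a final temperature that depends on the damping function. A hyperbolic secant form \cite{haug} reduces the drift without removing it. They conclude that exact conservation in the presence of damping calls for a $T$-matrix containing all orders.

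Several partial remedies are known. The generalized Kadanoff-Baym ansatz \cite{lsv}, now usually propagated in the time-local G1--G2 form \cite{g1g2}, conserves energy with Hartree-Fock propagators but not with exponentially damped ones \cite{hermanns}. Undamped closures can lose positivity and become unstable, which is countered by correction steps during the propagation \cite{lackner,kronke,joost,wang}. A recent fluctuation approach preserves positivity within a chosen scattering channel \cite{schroedter}. $H$-theorems that include memory or correlation corrections have been obtained within gradient \cite{ivanov,morawetz} and large-$N$ \cite{calzetta} expansions. The closest work to ours is that of Morozov and R\"opke \cite{morozov}, who treat the energy as a state variable. Their second-order collision integral, worked out for a homogeneous gas, contains a quasi-temperature, conserves energy, and vanishes in equilibrium. To our knowledge, no theory with memory and finite damping has been shown to have all four properties, or to relax to equilibrium, even at second order.

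Here we give such a theory at every order $n\ge2$. The main step is a change of variables that makes the correlation entropy exactly quadratic. In these variables the equations of motion can be truncated at any order without disturbing the balance of either energy or entropy. Conservation, the $H$-theorem, positivity, and convergence to a thermal state then hold at arbitrary coupling. At weak coupling we bound the error with respect to the exact many-body problem.

We use several established ideas: the maximum-entropy closure and its bracket \cite{zubarev,balian}, the Morse lemma, and the splitting of a flow into an entropy-conserving part and an energy-conserving dissipative part \cite{morrison,grmela}. Our damping term adapts the quasi-temperature of Ref.~\cite{morozov}. The last step of the convergence proof follows Haraux and Jendoubi \cite{haraux}.

The plan of the article is the following. Section~\ref{kinetic} constructs the kinetic equations, and Sec.~\ref{conservation} establishes their balance laws and their relation to the Born approximation. Relaxation is proved in Sec.~\ref{relaxation} and the error bounds in Sec.~\ref{accuracy}. Section~\ref{box} treats the spherical box of Ref.~\cite{bwh}, and Sec.~\ref{response} the collective modes.

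\section{\label{kinetic}Kinetic equations}

We keep $M\ge2$ trap modes, set $\hbar=k_B=1$, and consider states that commute with the particle number. A Hermitian operator $X$ on the symmetric $k$-particle space defines
\begin{equation}
\hat X=\frac1{k!}X^{1\ldots k,1'\ldots k'}\,
\hat a_1^\dagger\cdots\hat a_k^\dagger\,\hat a_{k'}\cdots\hat a_{1'},
\qquad \langle\hat X\rangle=\Tr\{X\gamma_k\},
\end{equation}
with repeated indices summed. The second relation defines the reduced density matrices $\gamma_k$. We write $f=\gamma_1$ and $N=\Tr f$. In a Gaussian state, $\gamma_k=f^{\otimes k}$. The Hamiltonian is
\begin{equation}
\hat H=\hat\varepsilon+\hat V,
\end{equation}
where $\varepsilon$ contains the kinetic and trap energies and $V\ne0$ is the pair interaction. In the notation of Ref.~\cite{bwh}, $V=2\phi$.

Fix $n\ge2$. Let ${\cal Z}$ be the real vector space of lists $Y=(Y_2,\ldots,Y_n)$ of Hermitian $k$-particle operators, with scalar product $(Y,Y')=\sum_k\Tr\{Y_kY_k'\}$. Commutators are taken component by component. Inside a commutator, a single-particle operator acts on $k$ particles as the sum of its $k$ copies. The contraction ${\cal C}Y=\sum_k k\Tr_{2\ldots k}Y_k$ satisfies
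\begin{equation}
\Tr\{X\,i{\cal C}[Y,Y']\}=(Y',i[X,Y])=-(Y,i[X,Y'])
\label{cyclic}
\end{equation}
for every single-particle $X$. We call a map covariant if it commutes with all unitary changes of the single-particle basis.

The exact evolution obeys the hierarchy
\begin{equation}
\dot\gamma_k=-i[\varepsilon,\gamma_k]+{\cal B}_k\gamma_k+{\cal B}'_k\gamma_{k+1},
\label{hierarchy}
\end{equation}
where ${\cal B}_k$ and ${\cal B}'_k$ are linear maps that depend linearly on $V$. Its first member is
\begin{equation}
\dot f=-i[\varepsilon,f]-i\,{\cal C}[V,\gamma_2].
\label{first}
\end{equation}

We take $\gamma_1,\ldots,\gamma_n$ as the relevant variables. The corresponding reference distribution is
\begin{equation}
\sigma=Z^{-1}\exp(-\hat\vartheta-\hat Y),\qquad \vartheta>0,\quad Y\in{\cal Z},
\label{reference}
\end{equation}
with $\vartheta$ a single-particle operator. We use it only as a formal power series in $Y$ and never assume that the series converges. Let $u=(\gamma_k-f^{\otimes k})_{k=2}^n$ denote the correlations. Appendix~\ref{appref} constructs a covariant change of variables
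\begin{equation}
u=Q_0(f)^{-1/2}\Big[z+\sum_{m\ge2}P_m(f,z)\Big],\qquad z\in{\cal Z},
\label{morse}
\end{equation}
in which the entropy of $\sigma$ is, to all orders,
\begin{equation}
S=\Tr s_B(f)-\tfrac12\|z\|^2,\qquad s_B(x)=(1+x)\ln(1+x)-x\ln x.
\label{formalS}
\end{equation}
Here $Q_0$ is a positive definite operator on ${\cal Z}$ and $P_m$ is a homogeneous polynomial of degree $m$ in $z$. Both are analytic in $f>0$ and independent of the Hamiltonian.

For a function $A$ of the relevant variables, let $\hat A$ be the operator whose $k$-particle part is $\partial A/\partial\gamma_k$. Every function $B$ generates a flow through the antisymmetric bracket
\begin{equation}
\dot A=\{A,B\}=i\Tr\{\sigma[\hat B,\hat A]\}.
\label{bracket}
\end{equation}
The flow generated by the energy consists of the first $n$ equations (\ref{hierarchy}), with $\gamma_{n+1}$ evaluated in the state $\sigma$.

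The flow generated by $\Tr\{Xf\}$ is a change of basis, so by covariance it reads $\dot f=-i[X,f]$, $\dot z=-i[X,z]$. Together with antisymmetry and Eq.~(\ref{cyclic}), this fixes all brackets except those of $z$ with itself. The flow of a general $B$, with gradients $B_f$ and $B_z$, is therefore
\begin{equation}
\dot f=-i[B_f,f]-i\,{\cal C}[B_z,z],\qquad
\dot z=-i[B_f,z]+L(f,z)B_z,
\label{flow}
\end{equation}
where $L$ is an antisymmetric operator on ${\cal Z}$.

The entropy generates no motion, since $\hat S=\hat\vartheta+\hat Y$ commutes with $\sigma$. Inserting $B=S$ in Eq.~(\ref{flow}) gives $Lz=-i[s_B'(f),z]$. We now expand
\begin{equation}
L=-i[s_B'(f),\,\cdot\,]+\sum_{m\ge0}\Omega_m(f,z),
\end{equation}
with $\Omega_m$ homogeneous of degree $m$ in $z$. Comparing degrees, we find
\begin{equation}
\Omega_m^T=-\Omega_m,\qquad \Omega_m z=0\qquad\text{for each }m.
\label{omega}
\end{equation}
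In particular, $\Omega_0=0$. Because Eq.~(\ref{omega}) holds degree by degree, it survives truncation. This is the reason for using the variable $z$.

We define the theory of order $n$ by the finite expressions
\begin{equation}
u(f,z)=Q_0^{-1/2}\Big[z+\chi\sum_{m=2}^{n-1}P_m\Big],\qquad
\Omega=\sum_{m=1}^{n-2}\Omega_m.
\label{truncation}
\end{equation}
The analytic, basis-independent factor $\chi=1+O(\|z\|^{2n})$ is given in Eq.~(\ref{chi}). It makes $\partial u/\partial z$ invertible everywhere. For $n=2$ both sums are empty.

Let $c(f,z)$ be the two-particle component of $u$, so that $\gamma_2=f\otimes f+c$. The energy and the entropy are
\begin{align}
E(f,z)&=\Tr\{\varepsilon f\}+\Tr\{V(f\otimes f+c)\},\label{energy}\\
S(f,z)&=\Tr s(f)-\tfrac12\|z\|^2,\qquad
s(x)=s_B(x)-(\delta/x-1)_+^3,\label{entropy}
\end{align}
where $(x)_+=\max(x,0)$. Equation (\ref{energy}) is the exact energy functional of $f$ and $\gamma_2$. The threshold $\delta>0$ may be chosen as small as desired. The term containing it acts as a barrier against negative occupations, and it vanishes identically while all occupations exceed $\delta$.

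We denote the gradients by
\begin{equation}
h=\frac{\partial E}{\partial f},\qquad
W=\frac{\partial E}{\partial z}=J^TV,\qquad
\theta=\frac{\partial S}{\partial f}=s'(f),
\end{equation}
with $J=\partial c/\partial z$. Since $J$ is onto, $J^T$ is injective and $W\ne0$. Finally, let $\eta$ be any symmetric positive definite operator on ${\cal Z}$, which may depend analytically on $(f,z)$. The simplest choice is a positive number. The kinetic equations are
\begin{subequations}\label{KE}
\begin{align}
\dot f&=-i[h,f]-i\,{\cal C}[W,z],\label{KEf}\\
\dot z&=-i[h,z]-i[\theta,W]+\Omega W-\eta\,y,\label{KEz}
\end{align}
\end{subequations}
where
\begin{equation}
y=z+\beta W,\qquad \beta=-\frac{(W,\eta z)}{(W,\eta W)}.
\label{beta}
\end{equation}
The number of variables is $O(M^{2n})$ and does not depend on $N$. The system is local in time, while the evolution of $f$ alone has a memory carried by $z$. No Markov approximation will be made.

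\section{\label{conservation}Conservation laws and damping of correlations}

The right-hand side of Eq.~(\ref{KEf}) is traceless, so $N$ is constant. For the energy we have
\begin{equation}
\dot E=-\Tr\{h\,i{\cal C}[W,z]\}-(W,i[h,z])-(W,i[\theta,W])+(W,\Omega W)-(W,\eta y).
\end{equation}
The first two terms cancel by Eq.~(\ref{cyclic}). The next two vanish by antisymmetry, and the last vanishes by the definition of $\beta$. Since $[\theta,f]=0$, the entropy changes at the rate
\begin{equation}
\dot S=-\Tr\{\theta\,i{\cal C}[W,z]\}+(z,i[\theta,W])-(z,\Omega W)+(z,\eta y).
\end{equation}
Again the first two terms cancel. The third equals $(\Omega z,W)=0$. In the last we may replace $z$ by $y$, because $(W,\eta y)=0$. Thus, for any $V$ and any $\eta$,
\begin{equation}
\dot N=0,\qquad \dot E=0,\qquad \dot S=(y,\eta y)\ge0.
\label{laws}
\end{equation}

Now take any initial state with $f(0)>0$, and put $D=Ms_B(N/M)-S(0)$. Concavity gives $\Tr s_B(f)\le Ms_B(N/M)$, so $S(t)\ge S(0)$ implies
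\begin{equation}
\tfrac12\|z\|^2+\sum_j(\delta/f_j-1)_+^3\le D,
\end{equation}
where the $f_j$ are the eigenvalues of $f$. Hence
\begin{equation}
f(t)\ge\frac{\delta}{1+D^{1/3}}>0,\qquad \|z(t)\|^2\le2D.
\label{positive}
\end{equation}
The solution stays in the set ${\cal K}=\{\Tr f=N,\ S\ge S(0)\}$, which is a compact subset of $\{f>0\}$ and is independent of $V$ and $\eta$. The function $s'$ is $C^1$, and so is the matrix function $s'(f)$ \cite{bhatia}. The vector field in Eq.~(\ref{KE}) is therefore $C^1$, and the solution is unique and exists for all $t\ge0$. The same conclusions hold, with $\dot S=0$, if the damping term is omitted.

The truncation also leaves the first equation of the hierarchy intact. Covariance of $\gamma_2(f,z)$ means that
\begin{equation}
\partial_f\gamma_2\cdot i[X,f]+\partial_z\gamma_2\cdot i[X,z]=i[X,\gamma_2]
\end{equation}
for all single-particle $X$. Taking the trace with $V$ gives $[h-\varepsilon,f]+{\cal C}[W,z]={\cal C}[V,\gamma_2]$. Equation (\ref{KEf}) is thus identical to Eq.~(\ref{first}). In particular, $\Tr\{Xf\}$ is conserved whenever $X$ commutes with $\varepsilon$ and $V$.

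For $n=2$ the theory is fully explicit. As shown in Appendix~\ref{appref}, $Q_0^{-1}=\Lambda$, where in the eigenbasis of $f$
\begin{gather}
(\Lambda Y)^{1234}=\frac{G_+-G_-}{\ln G_+-\ln G_-}\,Y^{1234}\qquad\text{(no sum)},\label{Lambda}\\
G_+=(1+f_1)(1+f_2)f_3f_4,\qquad G_-=f_1f_2(1+f_3)(1+f_4).\nonumber
\end{gather}
The quotient is the logarithmic mean of the gain and loss factors, and equals $G_+$ when they coincide. We have $c=\Lambda^{1/2}z$ and $W=\Lambda^{1/2}V$. For $f>\delta$, the denominator is $\theta_1+\theta_2-\theta_3-\theta_4$. With scalar $\eta$, Eq.~(\ref{KE}) then gives
\begin{align}
\dot c={}&-i[h_{\rm HF},c]
-i\big[(1+f)^{\otimes2}Vf^{\otimes2}-f^{\otimes2}V(1+f)^{\otimes2}\big]\nonumber\\
&-\eta\,(c+\beta\Lambda V)+O(\|V\|\,\|c\|^2),
\label{born}
\end{align}
where $h_{\rm HF}=h|_{z=0}$ is the Hartree-Fock Hamiltonian.

If we drop $\beta\Lambda V$ and the remainder and integrate from $c=0$, we recover the damped memory integral of Ref.~\cite{bwh}. The remainder is of third order in the interaction, and it makes the entropy balance exact. The term $\beta\Lambda V$ makes the correlations relax to a thermal value instead of zero, as in Ref.~\cite{morozov}.

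Without some modification, the Born equation violates positivity at arbitrarily weak coupling. The defect is known \cite{morozov}, and a short example exhibits it. Take three modes with $\varepsilon_1+\varepsilon_3=2\varepsilon_2$ and $V=g(|13\rangle\langle22|+|22\rangle\langle13|)$. For $f={\rm diag}(x,N-2x,x)$ the unmodified equation reduces to
\begin{equation}
\ddot x+\eta\dot x=2g^2(N-3x)[N-x+2x(N-2x)].
\end{equation}
On $0<x<N/2$ the right-hand side changes sign once, from positive to negative, and its integral is $2g^2(N^3/8+N^4/48)>0$. For $\eta=0$, a solution starting at rest from small $x>0$ therefore crosses $x=N/2$, and $f_2$ becomes negative. By continuity this persists for small $\eta/|g|$. Equation (\ref{positive}) excludes such behavior in the present theory.

\section{\label{relaxation}Relaxation to equilibrium}

An $H$-theorem does not by itself imply relaxation. The damping acts only on the correlations, and $\dot S$ vanishes at $y=0$ however far $f$ is from equilibrium. Moreover, symmetries can supply further constants of motion. We exclude these by assuming that, for Hermitian single-particle $X$,
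\begin{equation}
[X,V]=0\quad\text{only if $X$ is a multiple of the identity}.
\label{nosym}
\end{equation}
No resonance condition on the trap levels is needed.

Write $\xi=(f,z)$. A dot now denotes the derivative along Eq.~(\ref{KE}), regarded as a function of $\xi$. The estimates below are uniform on compact subsets of $\{f>0\}$, and $C,c_0,c_1,\ldots$ are positive constants. We measure the deviation of $f$ from equilibrium by
\begin{equation}
r=\theta-\beta h-\alpha,
\end{equation}
where the number $\alpha$ makes $r$ traceless. Our aim is to bound $r$ by $\rho=\|y\|+\|\dot y\|$.

First, $\Omega W=O(y)$. Indeed, $\|\Omega\|\le C\|z\|\le C'(\|y\|+|\beta|)$, which proves the claim when $|\beta|\le\|y\|$. When $|\beta|>\|y\|$, we use the same bound in $\Omega W=\Omega y/\beta$. Since also $[W,z]=[W,y]$, the kinetic equations give
\begin{equation}
\dot f=-i[h,f]+O(y),\qquad \dot z=-i[h,z]-i[\theta,W]+O(y).
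\label{reduced}
\end{equation}

Next, $W=J^TV$ is covariant under simultaneous transformations of $f$, $z$, and $V$. Hence
\begin{equation}
\partial_fW\cdot i[X,f]+\partial_zW\cdot i[X,z]+J^T(i[X,V])=i[X,W].
\label{ward}
\end{equation}
Using Eq.~(\ref{reduced}), and Eq.~(\ref{ward}) with $X=h$, we obtain
\begin{equation}
\dot W=-i[h,W]+J^T(i[h,V])-\partial_zW\cdot i[\theta,W]+O(y).
\end{equation}
We multiply by $\beta$, substitute $\beta W=y-z$, and apply Eq.~(\ref{ward}) with $X=\theta$. This gives
\begin{equation}
\beta\dot W=i[h,z]+i[\theta,W]-J^T(i[r,V])+O(y).
\end{equation}
The first two terms cancel those of $\dot z$, so that
\begin{equation}
\dot y=\dot z+\beta\dot W+\dot\beta W=J^T\big(\dot\beta V-i[r,V]\big)+O(y).
\label{key}
\end{equation}
The map $J^T$ is injective, and $V$ is orthogonal to $i[r,V]$. Therefore $\|[r,V]\|\le C\rho$, and condition (\ref{nosym}) yields
\begin{equation}
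\|r\|\le C\rho.
\label{rbound}
\end{equation}

The full velocity is bounded in the same way. Equation (\ref{reduced}) gives $\dot z=-i[r,W]+O(y)$. Since $s''(x)\le-1/[x(1+x)]$, comparison of matrix elements in the eigenbasis of $f$ gives $\|[h,f]\|\le C\|[h,\theta]\|=C\|[h,r]\|$. Thus
\begin{equation}
\|\dot\xi\|\le C(\|y\|+\|r\|)\le C'\rho.
\label{speed}
\end{equation}

Equations (\ref{laws}), (\ref{rbound}), and (\ref{speed}) show that a state is stationary if and only if $y=r=0$, that is,
\begin{equation}
s'(f)=\beta h+\alpha,\qquad z=-\beta W.
\label{thermal}
\end{equation}
We call such states thermal. They do not involve $\eta$, since Eq.~(\ref{beta}) is automatically satisfied when $z=-\beta W$. If $f>\delta$, the first equation is the Bose-Einstein law $f=(e^{\beta h+\alpha}-1)^{-1}$.

Let $\Sigma$ be the surface of fixed $N$ and $E$, which is an analytic manifold because $W\ne0$. The form $dS-\beta\,dE-\alpha\,dN$ has components $(r,-y)$. The thermal states are therefore exactly the critical points of $S$ on $\Sigma$, and $\|\nabla_\Sigma S\|\le C\rho$.

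We now introduce the $C^1$ function
\begin{equation}
\Phi=-S-\nu\,(y,\dot y),\qquad \nu>0.
\end{equation}
Since $y$ is analytic in $\xi$, the function $\dot y$ is $C^1$, and $\|\ddot y\|\le C\rho$ by Eq.~(\ref{speed}). For small enough $\nu$ it follows that
\begin{equation}
\dot\Phi\le-c_0\|y\|^2-\nu\|\dot y\|^2+\nu C\|y\|\rho\le-c_1\rho^2,
\qquad \|\nabla_\Sigma\Phi\|\le C\rho.
\label{lyapunov}
\end{equation}
As $\Phi$ is bounded on ${\cal K}$, the integral $\int_0^\infty\rho^2dt$ is finite. Since $\rho$ is uniformly continuous in $t$, it tends to zero. Every accumulation point $\xi_*$ of the solution is thus thermal and is a critical point of $\Phi$ on $\Sigma$. Fix one of them. Then $\Psi=\Phi-\Phi(\xi_*)$ decreases to zero along the solution.

To show that there is only one accumulation point, we use the \L{}ojasiewicz inequality \cite{bolte}. It states that a $C^1$ subanalytic function $\Psi$, near a critical point at which it vanishes, satisfies $|\Psi|^a\le C\|\nabla\Psi\|$ for some $0<a<1$. It applies in an analytic chart of $\Sigma$, because $\Phi$ is a finite sum of products of analytic functions and continuous semialgebraic functions of $f$, the latter coming from the barrier.

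If $\Psi$ reaches zero at a finite time, the solution is stationary by Eqs.~(\ref{speed}) and (\ref{lyapunov}). Otherwise, in a fixed neighborhood of $\xi_*$,
\begin{equation}
-\frac{d}{dt}\Psi^{1-a}\ge(1-a)\,c_1\rho^2\,\Psi^{-a}\ge c_2\rho\ge c_3\|\dot\xi\|.
\end{equation}
The distance traveled between a time $t_0$ and the exit from this neighborhood is at most $\Psi(t_0)^{1-a}/c_3$. If $\xi(t_0)$ is close enough to $\xi_*$, the solution never exits and its path has finite length.

We have shown that, under condition (\ref{nosym}), \emph{every solution with $f(0)>0$ converges to a single thermal state with the initial values of $N$ and $E$}. This holds at every order $n$, for any interaction strength and any positive damping. If $\Sigma$ contains several thermal states, the argument does not say which one is selected.

The same estimates show what plain damping does. Setting $\beta\equiv0$, as in Ref.~\cite{bwh}, gives $y=z$. Energy is no longer conserved, but the $H$-theorem, Eqs.~(\ref{reduced})--(\ref{speed}), and the bound on $\dot\Phi$ remain valid. Hence $z\to0$ and $r\to0$, which now means $f\to N/M$. With plain damping, Eq.~(\ref{KE}) heats the gas to infinite temperature, however small $\eta$ is.

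\section{\label{accuracy}Accuracy beyond the Born approximation}

We now compare the theory with the exact many-body problem in the same $M$ modes. Let $V=\lambda v$ with $\lambda\to0^+$. As in Ref.~\cite{bwh}, the initial state is Gaussian, so that $f(0)=f_0>0$ and $z(0)=0$. We fix $\delta$ below the smallest eigenvalue of $f_0$. Constants in this section are independent of $\lambda$ and $\eta$, and $\|\eta\|$ denotes the largest operator norm of $\eta$ on ${\cal K}$.

Consider first a fixed interval $0\le t\le t_1$. Condition (\ref{nosym}) is not needed here. On ${\cal K}$ we have
\begin{equation}
\frac{d}{dt}\tfrac12\|z\|^2=-(z,i[\theta,W])-(y,\eta y)\le C\lambda\|z\|.
\end{equation}
Hence $z=O(\lambda)$ and $f=e^{-i\varepsilon t}f_0e^{i\varepsilon t}+O(\lambda)$, so the barrier is inactive for small $\lambda$. Since $(y,\eta y)\le(z,\eta z)$, the damping term is $O(\|\eta\|\lambda)$.

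Along the solution, set $\gamma_k=f^{\otimes k}+u_k(f,z)$ for $2\le k\le n$ and $\gamma_{n+1}=f^{\otimes(n+1)}$. We insert these matrices in Eq.~(\ref{hierarchy}). The terms containing $\varepsilon$ match exactly, by covariance. The terms containing $V$ match as formal series before truncation, by Eq.~(\ref{bracket}). The truncation changes $u$ and $\partial_fu$ only from degree $n$ in $z$ onward, and $\partial_zu$ and $\Omega$ only from degree $n-1$ onward. It therefore leaves a residual $O(\lambda\|z\|^{n-1})$. In the $n$th equation, our choice of $\gamma_{n+1}$ adds $O(\lambda\|z\|)$. Including the damping, and recalling that Eq.~(\ref{first}) holds exactly, the residuals are
\begin{equation}
\begin{cases}
0,&k=1,\\
O(\lambda^n+\|\eta\|\lambda),&1<k<n,\\
O(\lambda^2+\|\eta\|\lambda),&k=n.
\end{cases}
\label{residuals}
\end{equation}

The exact matrices $\gamma_k^{\rm ex}$ are positive and have constant trace, so they are bounded. Equation (\ref{hierarchy}) then shows that $\gamma_{n+1}^{\rm ex}$ differs from its free evolution by $O(\lambda)$. Thus the errors $e_k=\gamma_k-\gamma_k^{\rm ex}$ satisfy $e_{n+1}=O(\lambda)$. Each lower error starts from zero and obeys a linear equation with bounded coefficients, driven by its residual and by a term $O(\lambda e_{k+1})$. Gronwall's inequality, applied for $k=n,n-1,\ldots,2$, gives $e_k=O(\lambda^{n+2-k}+\|\eta\|\lambda)$. One further step gives
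\begin{equation}
\max_{0\le t\le t_1}\|f(t)-f^{\rm ex}(t)\|\le C\big(\lambda^{n+1}+\|\eta\|\lambda^2\big).
\label{dynerror}
\end{equation}
The evolution is exact through order $n$ if $\|\eta\|=O(\lambda^{n-1})$. For $n=2$ this is the scaling of $\eta$ assumed in Ref.~\cite{bwh}.

For the final state, no restriction on the size of $\eta$ is needed. Assume that $v\ge0$ satisfies condition (\ref{nosym}), and that $\varepsilon$ is not a multiple of the identity. Let
\begin{equation}
f_B=\big(e^{\beta_0\varepsilon+\alpha_0}-1\big)^{-1}
\end{equation}
be the ideal distribution with the same $N$ and $\Tr\{\varepsilon f\}$ as $f_0$. It exists and is unique, because $\Tr s_B(f)$ is strictly concave and its infinite slope at zero occupation places the constrained maximum in $f>0$. We assume $\beta_0>0$, which is equivalent to
\begin{equation}
\Tr\{\varepsilon f_0\}<\frac NM\Tr\varepsilon,
\label{postemp}
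\end{equation}
and we take $\delta$ below the eigenvalues of $f_B$ as well.

The unknowns $(f,z,\beta,\alpha)$ of the final state satisfy
\begin{equation}
s'(f)-\beta h-\alpha=0,\quad z+\beta W=0,\quad \Tr f=N,\quad E(f,z)=E(f_0,0).
\label{system}
\end{equation}
On ${\cal K}$ we have $h=\varepsilon+O(\lambda)$ and $W=O(\lambda)$. The traceless part of the first equation therefore bounds $\beta$, after which $\alpha$ is bounded and $z=O(\lambda)$. Any accumulation point of solutions as $\lambda\to0$ is a constrained critical point of the strictly concave function $\Tr s(f)$. It must equal $(f_B,0,\beta_0,\alpha_0)$.

At this point, with $\lambda=0$, the Jacobian of Eq.~(\ref{system}) is invertible. Indeed, a null vector has $dz=0$ and $\Tr df=\Tr\{\varepsilon\,df\}=0$. Pairing the first linearized equation with $df$ gives $df=0$, because the Hessian of $\Tr s$ is negative definite, and then $d\beta=d\alpha=0$. By the implicit function theorem, Eq.~(\ref{system}) has only one solution in ${\cal K}$ for small $\lambda$. The final state is thus the same for every $\eta$.

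Now consider the exact Gibbs state, proportional to $\exp(-\beta^G\hat H-\alpha^G\hat N)$. Its moments are smooth up to $\lambda=0$, with Taylor series given by Eq.~(\ref{reference}); see Appendix~\ref{appref}. The covariance matrix of $\hat\varepsilon$ and $\hat N$ is nonsingular. We can therefore choose smooth functions $\beta^G(\lambda)$ and $\alpha^G(\lambda)$ that reproduce the initial $N$ and $E$.

In this state $\hat S=\beta^G\hat H+\alpha^G\hat N$, so $dS=\beta^GdE+\alpha^GdN$. Its Taylor series in $\lambda$, for which $z=O(\lambda)$, thus solves Eq.~(\ref{system}) with the untruncated $u$. Cut this series at order $n+1$ and insert it in the truncated equations. The residual is $O(\lambda^n)$ in the second equation and $O(\lambda^{n+1})$ in the others.

Invertibility of the Jacobian now shows that all unknowns differ from their Gibbs values by $O(\lambda^n)$. In the first, third, and fourth equations, $z$ enters only with a factor $\lambda$. Solving these three for $(f,\beta,\alpha)$ gains one further order. We conclude that, \emph{for every positive damping},
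\begin{equation}
f(\infty)=f^G+O(\lambda^{n+1}),\quad
\beta(\infty)=\beta^G+O(\lambda^{n+1}),\quad
\gamma_2(\infty)=\gamma_2^G+O(\lambda^n).
\label{eqerror}
\end{equation}

\section{\label{box}Application to a Bose gas in a spherical box}

The model studied in Ref.~\cite{bwh} consists of the lowest $M$ $s$-wave modes of a sphere of radius $R$, with a repulsive contact interaction. In terms of $x=\pi|{\bf x}|/R$, the modes are proportional to $\sin(px)/x$, and
\begin{equation}
\varepsilon_p=p^2\varepsilon_0,\qquad
V^{pqrs}=\lambda\int_0^\pi\sin(px)\sin(qx)\sin(rx)\sin(sx)\,\frac{dx}{x^2}.
\label{boxV}
\end{equation}
Here $\varepsilon_0$ is the ground state energy and $\lambda>0$ is proportional to the scattering length. Appendix~\ref{appbox} shows that $V\ge0$ and that condition (\ref{nosym}) holds for every $M\ge3$. This includes the value $M=5$ used in Ref.~\cite{bwh}.

Every solution of Eq.~(\ref{KE}) for this model therefore converges to a thermal state, for all particle numbers, scattering lengths, and damping rates. The total energy change, estimated in Ref.~\cite{bwh} to be of order $\eta$, is exactly zero. For $n=2$, and provided the final occupations exceed $\delta$, Eq.~(\ref{thermal}) becomes
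\begin{equation}
f=\frac1{e^{\beta h+\alpha}-1},\qquad
h=h_{\rm HF}-\frac\beta2\,\frac{\partial}{\partial f}\Tr\{V\Lambda V\},\qquad
c=-\beta\Lambda V.
\end{equation}
The final state carries the correlation energy $-\beta\Tr\{V\Lambda V\}$, and its levels include a second-order shift in addition to the Hartree-Fock shift.

For $M=5$, condition (\ref{postemp}) reads $\Tr\{\varepsilon f_0\}<11N\varepsilon_0$. For such initial states and small $\lambda$, the final temperature is independent of the damping. By Eq.~(\ref{eqerror}), it equals the temperature of the interacting Gibbs state up to $O(\lambda^{n+1})$.

\section{\label{response}Response to a small perturbation}

Assume condition (\ref{nosym}), and let $\xi_*$ be a thermal state that is thermodynamically stable, meaning that the Hessian of $S$ on $\Sigma$ is negative definite. The weak-coupling state of Sec.~\ref{accuracy} has this property by continuity from $\lambda=0$. A small perturbation $\Delta\xi$ evolves according to
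\begin{equation}
\frac{d}{dt}\Delta\xi={\cal L}\,\Delta\xi,
\end{equation}
where ${\cal L}$ is the derivative of the vector field (\ref{KE}) at $\xi_*$.

Both $y$ and $\dot y$ vanish at $\xi_*$, so $(y,\dot y)=O(\|\Delta\xi\|^2)$. For small $\nu$, the function $\Psi=\Phi-\Phi(\xi_*)$ is therefore bounded above and below on $\Sigma$, near $\xi_*$, by positive multiples of $\|\Delta\xi\|^2$. Stability also gives $\rho\ge C^{-1}\|\nabla_\Sigma S\|\ge c_4\|\Delta\xi\|$. Equation (\ref{lyapunov}) then yields $\dot\Psi\le-2\Gamma\Psi$ for some $\Gamma>0$. Hence, for the nonlinear equations,
\begin{equation}
\|\Delta\xi(t)\|\le Ce^{-\Gamma t}\|\Delta\xi(0)\|
\end{equation}
whenever the perturbation is small and leaves $N$ and $E$ unchanged.

Differentiating with respect to the initial state gives the same bound for $e^{t{\cal L}}$ on the tangent space of $\Sigma$. This space has codimension two, and it contains the range of ${\cal L}$ because $N$ and $E$ are conserved. Consequently ${\cal L}$ has exactly two zero modes, and all other modes decay at a rate of at least $\Gamma$.

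One zero mode changes the particle number and corresponds to the mode found numerically in Ref.~\cite{bwh}. The other changes the energy at fixed particle number, and it reflects the exact conservation of energy.

\section{Conclusion}

We have constructed non-Markovian kinetic equations for an inhomogeneous Bose gas that combine finite damping with exact energy conservation, an $H$-theorem, positive occupations, and convergence to a thermal state. These properties hold at every order $n\ge2$ and require no resummation of the interaction. At weak coupling, raising $n$ improves the agreement with the Schr\"odinger dynamics and with the Gibbs state, as stated in Eqs.~(\ref{dynerror}) and (\ref{eqerror}).

The results have limits. The number of modes is finite, and the constants in the error bounds depend on $M$, $N$, $n$, and the initial state. As in Ref.~\cite{bwh}, the damping models the loss of correlations and is not derived from the Hamiltonian. Accordingly, the comparison with the many-body problem covers bounded time intervals and the equilibrium state, but not the times between. Positivity is proved for $f$, using the barrier in Eq.~(\ref{entropy}), and is not claimed for the higher density matrices. A numerical study of the $n=2$ equations and the inclusion of a condensate mean field are natural next steps.

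\appendix

\section{\label{appref}Expansion of the reference distribution}

All operators in Eq.~(\ref{reference}) conserve particle number. The sector with $m$ particles has dimension at most $(m+1)^M$, and a $k$-particle operator has norm $O(m^k)$ in it. By Duhamel's formula, the contribution of this sector to any derivative of $\Tr\{\hat Xe^{-\hat\vartheta-\hat Y}\}$ at $Y=0$ is bounded by a polynomial in $m$ times $e^{-m\vartheta_{\min}}$. Here $\vartheta_{\min}>0$ is the lowest eigenvalue of $\vartheta$. A bound of the same form holds for nearby complex $\vartheta$.

The Taylor coefficients in $Y$ are thus finite and analytic in $\vartheta$, and they can be evaluated by Wick's theorem. Identities valid in each sector, such as $[\sigma,\hat\vartheta+\hat Y]=0$, hold order by order. The derivative bounds also hold at any $\hat Y\ge0$. This proves the smoothness of the Gibbs moments used in Sec.~\ref{accuracy}.

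At $Y=0$, the Jacobian of $(\vartheta,Y)\mapsto(\gamma_1,\ldots,\gamma_n)$ is minus the Kubo-Mori covariance
\begin{equation}
\int_0^1d\tau\,\Tr\{\sigma^{1-\tau}\,\Delta\hat A\,\sigma^\tau\,\Delta\hat B\},
\qquad \Delta\hat A=\hat A-\langle\hat A\rangle.
\label{kubo}
\end{equation}
This form is positive definite, because the Gaussian state is faithful and the normally ordered monomials are linearly independent. Moreover, $Y=0$ gives $f=(e^\vartheta-1)^{-1}$ and $u=0$. We can therefore solve for $(\vartheta,Y)$ order by order in $u$, with coefficients analytic in $f>0$.

The entropy $S=\ln Z+\langle\hat\vartheta+\hat Y\rangle$ satisfies
\begin{equation}
dS=\Tr\{\vartheta\,df\}+\sum_{k=2}^n\Tr\{Y_k\,d\gamma_k\}.
\end{equation}
At $u=0$ we thus have $S=\Tr s_B(f)$ and $\partial_uS=0$. The Hessian $\partial_u^2S$ is negative definite there, being a restriction of minus the inverse of the form (\ref{kubo}). Taylor's formula gives
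\begin{equation}
S=\Tr s_B(f)-\tfrac12(u,Qu),\qquad
Q(f,u)=-2\int_0^1(1-\tau)\,\partial_u^2S(f,\tau u)\,d\tau,
\end{equation}
with $Q_0=Q(f,0)>0$. The series $Q$ has a unique symmetric square root with leading term $Q_0^{1/2}$. Setting $z=Q^{1/2}u$ gives Eq.~(\ref{formalS}), and inverting this series gives Eq.~(\ref{morse}). Each step is covariant.

To define $\chi$, regard each $P_m$ with $2\le m\le n-1$ as a symmetric multilinear map. Let $p(f)^2$ be the sum of their squared Hilbert-Schmidt norms, which is analytic and basis independent. We set
\begin{equation}
\chi=\frac1{1+(\kappa^2\|z\|^2)^n},\qquad \kappa^2=1+36\,n^4p^2.
\label{chi}
\end{equation}
Since $\|\partial_z\chi\|\le2n\chi/\|z\|$ and $\kappa\ge1$, the operator norm obeys
\begin{equation}
\|\partial_z(\chi P_m)\|\le(m+2n)\,p\,\chi\,\|z\|^{m-1}\le\frac{3np}{\kappa}.
\end{equation}
The sum over $m$ is at most $3n^2p/\kappa\le1/2$. Hence $\partial u/\partial z$ in Eq.~(\ref{truncation}) is invertible.

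For $n=2$ we compute $Q_0$ by perturbing the Gaussian state with the Wick-ordered form of $\hat Y$. This leaves $f$ unchanged to first order. In Eq.~(\ref{kubo}), only the terms that contract all four operators of $\hat Y$ with the observable survive. The first-order change of $\gamma_2$ is therefore $-\Lambda Y$, where
\begin{equation}
\Lambda Y=\int_0^1d\tau\,A_\tau^{\otimes2}\,Y\,A_{1-\tau}^{\otimes2},\qquad
A_\tau=f^{1-\tau}(1+f)^\tau.
\end{equation}
Since $\partial_uS=Y$, we obtain $Q_0=\Lambda^{-1}$. Carrying out the integral in the eigenbasis of $f$ gives Eq.~(\ref{Lambda}).

\section{\label{appbox}Symmetries of the box matrix elements}

Let $w=2\cos x$ and $d=M-1\ge2$. The ratio $\sin(px)/\sin x$ is a polynomial of degree $p-1$ in $w$. We may thus identify the single-particle space with the polynomials of degree at most $d$, with weight $(2/\pi)\sin^2x\,dx$. The odd moments of $w$ vanish, and the moments of order $0$, $2$, and $4$ are $1$, $1$, and $2$.

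A two-particle state is a symmetric polynomial $\psi(w_1,w_2)$, and Eq.~(\ref{boxV}) gives
\begin{equation}
\langle\psi|V|\psi\rangle=\lambda\int_0^\pi|\psi(w,w)|^2\,\frac{\sin^4x}{x^2}\,dx.
\end{equation}
Hence $V\ge0$, and its kernel consists of the polynomials that vanish at $w_1=w_2$.

Suppose that $X$ is Hermitian and $[X,V]=0$. Then $X$ preserves this kernel, which contains the symmetrization of $w_1^jw_2^{k+1}-w_1^{j+1}w_2^k$ for $0\le j,k<d$. The rational functions $g_j=(Xw^j)/w^j$ therefore satisfy $g_j+g_{k+1}=g_{j+1}+g_k$. They form an arithmetic progression, so that
\begin{equation}
X=b(w)+a(w)\frac{\partial}{\partial w},\qquad b=X1,\quad a=Xw-wX1.
\end{equation}

The polynomials $Xw^d$ and $Xw^{d-1}$ have degree at most $d$. This gives $\deg(wb+da)\le1$ and $\deg[wb+(d-1)a]\le2$. It follows that
\begin{equation}
a=a_0+a_1w+a_2w^2,\qquad b=b_0+b_1w,\qquad b_1=-d\,a_2.
\end{equation}
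The number $b_0$ is the expectation value of $X$ in the constant polynomial. It is real, and we subtract it from $X$. Hermiticity for the pairs $(1,w^2)$, $(1,w)$, and $(w,w^2)$ then requires
\begin{align}
a_1&=0,\nonumber\\
a_0+a_2+b_1&=b_1^*,\\
2a_0+4a_2+2b_1&=a_0^*+2a_2^*+2b_1^*.\nonumber
\end{align}

The real parts give ${\rm Re}\,(a_0+a_2)={\rm Re}\,(a_0+2a_2)=0$. The imaginary parts give ${\rm Im}\,a_0=(2d-1)\,{\rm Im}\,a_2$ and then $(2d+3)\,{\rm Im}\,a_2=0$. Thus $a_0=a_2=b_1=0$, and $X$ is a multiple of the identity. This proves condition (\ref{nosym}).

\end{document}
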